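# A short proof that the T-algebra, Goerss–Hopkins and unstable Adams spectral sequences agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noel, extending work of French and Bousfield, proved that the $T$-algebra and Goerss–Hopkins spectral sequences agree over a field, that they can be computed from any acyclic resolution, and that for cochain algebras they agree with the unstable Adams spectral sequence. We give a short proof of all three statements. It uses no resolution model structure and no identification of any $E_2$-term. Earlier proofs also import Mandell's presentation of the cochains on an Eilenberg–MacLane space. We prove that presentation directly.

## 1. Statements

All constructions, including mapping spaces, free algebras and totalizations, are derived.

### Spectral sequences

Call a space *simple* if at every base point $\pi_1$ is abelian and acts trivially on the higher homotopy groups. It may be empty or disconnected. Its homotopy groups depend only on the component of the base point.

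Let $Z^\bullet$ be a cosimplicial simple space. An element $f\in\pi^0\pi_0Z=\lim_\Delta\pi_0Z^\bullet$ selects a component in every degree, and so defines cosimplicial abelian groups $\pi_t(Z^\bullet,f)$. The $E_2$-term of the Bousfield–Kan spectral sequence [BK, B1] consists of the set $\pi^0\pi_0Z$ and the groups
$$\pi^s\pi_t(Z,f),\qquad s\ge0,\quad t\ge1,\quad f\in\pi^0\pi_0Z.$$
An *$E_2$-equivalence* is a map that is bijective on all of these, whether or not $f$ lifts to $\operatorname{Tot}Z$. It induces an isomorphism of spectral sequences from $E_2$ on. We regard a space as a constant cosimplicial space.

We use one standard property of this spectral sequence.

**Collapse** ([B1, §§5–6], [BK, IX.5]). *If $\pi^s\pi_t(Z,f)=0$ for all $s,t\ge1$ and all $f$, then $\pi_0\operatorname{Tot}Z\cong\pi^0\pi_0Z$ and $\pi_t(\operatorname{Tot}Z,f)\cong\pi^0\pi_t(Z,f)$.*

In that case the homotopy groups of $\operatorname{Tot}Z$ inject into those of $Z^0$. So $\operatorname{Tot}Z$ is simple, and $\operatorname{Tot}Z\to Z^\bullet$ is an $E_2$-equivalence.

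### Resolutions

Let $k$ be a field and $1\le n\le\infty$. "Algebra" means $\mathcal E_n$-algebra in $Hk$-modules. Write $F$ for the free functor, $U$ for the forgetful functor, and $T=UF$. Fix a target algebra $S$ and put
$$M(A)=\operatorname{Map}(A,S).$$

A *resolution* is an augmented simplicial algebra $A_\bullet\to A$ for which the augmented complex $\pi_*A_\bullet\to\pi_*A\to0$ is exact. Since $U$ preserves geometric realizations, the skeleton spectral sequence gives $|A_\bullet|\simeq A$. Hence $\operatorname{Tot}M(A_\bullet)\simeq M(A)$.

A resolution is *projective* if its terms are retracts of free algebras. Each $M(A_j)$ is then a retract of an infinite loop space, so it is simple. There are two main examples.

* The bar resolution $B_iA=FT^iUA$ is a resolution because $UB_\bullet A$ has an extra degeneracy. The **$T$-algebra spectral sequence** [JN] is that of $M(B_\bullet A)$.
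* The **Goerss–Hopkins spectral sequence** is that of $M(Q_\bullet)$, where $Q_\bullet\to A$ is a certain levelwise free resolution ([GH, §3], [N, §4]). We use nothing else about $Q_\bullet$.

Call $A$ *acyclic* (for $S$) if it has some projective resolution $Q_\bullet$ with
$$\pi^s\pi_t(M(Q_\bullet),f)=0\qquad\text{for all }s,t\ge1\text{ and all }f.$$
Retracts of free algebras are acyclic: use the constant resolution.

**Theorem 1.** *Let $A_\bullet\to A$ be a resolution by acyclic algebras. Then the natural maps*
$$M(A_\bullet)\longrightarrow M(\operatorname{diag}B_\bullet A_\bullet)\longleftarrow M(B_\bullet A)\tag{1}$$
*are $E_2$-equivalences and induce equivalences on totalizations. Thus all such resolutions give the same spectral sequence from $E_2$ on. In particular, the Goerss–Hopkins and $T$-algebra spectral sequences agree.*

Now let $n=\infty$, and let $(R,k)$ be $(\mathbb Q,\mathbb Q)$ or $(\mathbb F_p,\overline{\mathbb F}_p)$. Write $C(X)=Hk^X$ for the cochain algebra of a space $X$. Let $Y\to R^{\bullet+1}Y$ be the Bousfield–Kan resolution, whose totalization is the completion $R_\infty Y$. The **unstable Adams spectral sequence** is that of $\operatorname{Map}(X,R^{\bullet+1}Y)$.

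**Theorem 2.** *Let $X$ be any space, and let $Y$ be a connected space with each $H_i(Y;R)$ finite-dimensional. The unstable Adams spectral sequence for $\operatorname{Map}(X,R_\infty Y)$ is naturally isomorphic, from $E_2$ on, to the $T$-algebra and Goerss–Hopkins spectral sequences for $\operatorname{Map}(C(Y),C(X))$. The comparison induces an equivalence between these two mapping spaces.*

## 2. Earlier proofs, and what is new

Theorem 1 contains Proposition 2.5 and Theorem 4.3 of Noel [N]. The projective case also follows from Bousfield [B2, Theorem 6.2].

Theorem 2 contains Theorems 2.6 and 2.7 of [N]. The case of characteristic $p$ is due to French [F]. Those statements assume that $X$ has finite type and that $Y$ is nilpotent (which, as in [BK], includes connected). We need neither finite type of $X$ nor nilpotence.

For nilpotent $Y$ in characteristic $p$, the equivalence of mapping spaces is Mandell's theorem [Ma]. Burklund and Subramanian [BS] recently gave a streamlined proof of it. That theorem compares the abutments rather than the spectral sequences, and we do not use it.

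The contribution of this paper is the proof, which is simpler in two places.

**The formal comparison.** Noel, following French, places a Reedy model structure on top of a resolution model structure. He builds a bisimplicial resolution by cofibrant replacement and subdivision. He then uses two lemmas of Bousfield on diagonals, and the invariance of the Goerss–Hopkins spectral sequence under change of cofibrant resolution.

We replace all of this by one observation: *over a field, every resolution splits in the homotopy category of modules, and $B_iA$ depends only on the module underlying $A$.* What remains is a double complex argument of the kind used by Barr and Beck [BB] for cotriple homology.

**The calculation in characteristic $p$.** Noel refers to French for the acyclicity of cochains on Eilenberg–MacLane spaces. French proves a descent theorem for André–Quillen cohomology of unstable algebras. It rests on Mandell's analysis of the generalized Steenrod algebra and of restricted modules [Ma, §§11–12].

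We keep Mandell's map $1-P^0$ and French's two-sided bar construction on it. All the algebra they require is in Lemma 4. Its content is due to Mandell, and its formulation as a change of generators follows Lurie's treatment at $p=2$ [L]. We prove it at all primes from one Adem relation and a lowest-weight argument. Only the classical facts (a)–(d) of §4 are quoted.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $Z\to Z'$ be a map of bicosimplicial simple spaces. If it is an $E_2$-equivalence on every row, or on every column, then it is an $E_2$-equivalence on diagonals.*

*Proof.* The diagonal $\Delta\to\Delta\times\Delta$ is an initial functor, so
$$\pi^0\pi_0\operatorname{diag}Z=\lim_i\lim_j\pi_0Z^{i,j}=\lim_j\lim_i\pi_0Z^{i,j}.$$
The map is therefore bijective on this set. An element $f$ of the set selects compatible components of all the $Z^{i,j}$. For $t\ge1$ we obtain a map $\pi_t(Z,f)\to\pi_t(Z',f)$ of first-quadrant double complexes. It is a quasi-isomorphism on rows, or on columns, hence on total complexes. By the Eilenberg–Zilber theorem it is one on diagonals. ∎

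The two maps in (1) are the diagonals of the bicosimplicial maps
$$M(A_j)\longrightarrow M(B_iA_j)\longleftarrow M(B_iA).$$
They are maps under $M(A)$. All three totalizations are $M(A)$; for the middle one, totalize first in $i$ and then in $j$. It remains to compare $E_2$-terms.

**Step 1. The right-hand map is an $E_2$-equivalence for every resolution.**

A quasi-isomorphism of complexes of vector spaces is a chain homotopy equivalence. So, by Dold–Kan, $\pi_*A_\bullet\to\pi_*A$ is a simplicial homotopy equivalence. The functor $\pi_*$ identifies $\operatorname{Ho}(\mathrm{Mod}_{Hk})$ with graded vector spaces. Hence $UA_\bullet\to UA$ is a homotopy equivalence of simplicial objects in the ordinary category $\operatorname{Ho}(\mathrm{Mod}_{Hk})$.

A simplicial homotopy is a family of morphisms satisfying composition identities, so every functor preserves it, additive or not. Fix $i,t\ge0$ and apply the contravariant functor
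$$V\longmapsto[\Sigma^tT^iV,\,US]$$
from $\operatorname{Ho}(\mathrm{Mod}_{Hk})$ to abelian groups. Since $M(B_iA_j)=\operatorname{Map}_{Hk}(T^iUA_j,US)$, we find that
$$\pi_t(M(B_iA),0)\longrightarrow\pi_t(M(B_iA_\bullet),0)$$
is a homotopy equivalence of cosimplicial abelian groups.

For $t=0$ this gives the bijection on $\pi^0\pi_0$. With $i$ fixed, all the maps involved are infinite loop maps, so translation identifies the homotopy groups at any $f$ with those at $0$. Thus $M(B_iA)\to M(B_iA_\bullet)$ is an $E_2$-equivalence for every $i$. Apply Lemma 3.

**Step 2. The left-hand map, for projective resolutions.**

By Lemma 3 it suffices that each term $D=A_j$ satisfy
$$M(D)\text{ is simple, and }M(D)\to M(B_\bullet D)\text{ is an }E_2\text{-equivalence}.\tag{2}$$
If $D=FV$, the unit $V\to UFV$ gives $B_\bullet D\to D$ an extra degeneracy, which commutes with the augmentations to $D$. Hence $\pi_0M(D)=\pi^0\pi_0M(B_\bullet D)$. For every $f$ in this set, the extra degeneracy contracts the augmented complex $\pi_t(M(D),f)\to\pi_t(M(B_\bullet D),f)$.

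So (2) holds for free algebras, and by naturality for their retracts. This proves the theorem for projective resolutions.

**Step 3. The left-hand map in general.**

Let $D$ be acyclic, with projective resolution $Q_\bullet$ as in the definition. By the case just proved, $M(B_\bullet D)$ and $M(Q_\bullet)$ have the same $E_2$-term. Collapse therefore applies to $M(B_\bullet D)$, whose totalization is $M(D)$. This gives (2). ∎

## 4. A change of generators

Write $H^*=\pi_{-*}$. Fix integers $n_\alpha\ge1$, each value occurring finitely often. Put $K=\prod_\alpha K(\mathbb F_p,n_\alpha)$, with fundamental classes $\iota_\alpha$. Let $L$ be the cohomology of the free $\mathcal E_\infty$-$\mathbb F_p$-algebra on classes $x_\alpha$ of degrees $n_\alpha$.

We recall four classical facts. At $p=2$, read $P^s=Sq^s$ (of degree $s$) and $\epsilon=0$, and read "free graded-commutative" as "polynomial".

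**(a) Operations** ([May], [BMMS, III.1.1]). The cohomology of an $\mathcal E_\infty$-$\mathbb F_p$-algebra carries natural additive operations $\beta^\epsilon P^s$ of degree $2s(p-1)+\epsilon$, for $s\in\mathbb Z$ and $\epsilon\in\{0,1\}$. They satisfy the Cartan formula, and $P^0$ is the $p$th power in degree $0$. On $H^*(X;\mathbb F_p)$ they are the Steenrod operations, with $P^0=1$.

**(b) An Adem relation** (same references). For $a<0$, the operation $\beta^\epsilon P^aP^0$ is a linear combination of the operations $\beta^\epsilon P^{a-i}P^i$ with $a<i<0$.

Consider a word $\theta=\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_r}P^{s_r}$. Call the class $\theta x_\alpha$ *basic* if $r=0$, or if both of the following hold:

* $s_j\ge ps_{j+1}+\epsilon_{j+1}$ for all $j<r$;
* $2s_1$ (or $s_1$, if $p=2$) is less than the degree of the class to which the leftmost operation is applied.

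Call a basic class *positive* if $r=0$ or its rightmost operation has positive degree.

**(c) Free algebras** ([BMMS, IX.2.1]). $L$ is free graded-commutative on the basic classes. The decomposition of the free algebra into extended powers grades $L$ by *weight*. Each $x_\alpha$ has weight $1$, and each operation multiplies weight by $p$.

**(d) Cartan–Serre** (see [May, §10]). $H^*(K;\mathbb F_p)$ is free graded-commutative on the classes $\theta\iota_\alpha$ for which $\theta x_\alpha$ is positive basic.

Freeness gives $\mathcal E_\infty$-maps, and hence ring maps commuting with the operations,
$$\varphi:L\to L,\quad x_\alpha\mapsto x_\alpha-P^0x_\alpha,\qquad\qquad q:L\to H^*(K;\mathbb F_p),\quad x_\alpha\mapsto\iota_\alpha.$$
Both preserve augmentations, and $q\varphi$ vanishes on the augmentation ideal by (a). Let $J\subset L$ be the subalgebra generated by the positive basic classes. By (d), $q$ maps $J$ isomorphically onto $H^*(K;\mathbb F_p)$.

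**Lemma 4.** *The ring map $\mu:L\otimes J\to L$ given by $\mu(a\otimes b)=\varphi(a)b$ is an isomorphism.*

*Proof. Surjectivity.* Let $N\subset\varphi(L)$ be the span of the elements
$$\varphi(\theta x_\alpha)=\theta x_\alpha-\theta P^0x_\alpha,$$
where $\theta$ ranges over all words. It is closed under the operations. For $a<0$ we have
$$\beta^\epsilon P^ax_\alpha\equiv\beta^\epsilon P^aP^0x_\alpha\equiv0\pmod N,$$
by (b) and downward induction on $a$. The induction starts at $a=-1$, where the sum in (b) is empty. (This induction is standard; compare [BS, §1.2].)

Thus a basic class whose rightmost operation has negative degree lies in $N$. A basic class whose rightmost operation is $P^0$ is congruent modulo $N$ to a shorter basic class. Every other basic class lies in $J$. So all the generators of $L$ lie in $N+J$, which is contained in the image of $\mu$.

*Injectivity.* The source and target are free graded-commutative, and $\mu$ preserves augmentations. Filter both by powers of the augmentation ideal. These filtrations are separated, and $\operatorname{gr}\mu$ is the free graded-commutative extension of the map on indecomposables. It therefore suffices to prove injectivity on indecomposables.

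Suppose $\varphi(a)+b=0$ in the indecomposables of $L$, where $a$ and $b$ lie in the indecomposables of $L$ and $J$ respectively. Applying $q$ gives $b=0$. On each basic class, $\varphi$ is the identity plus a term of higher weight. So if $a\ne0$, its component of lowest weight survives in $\varphi(a)$. Hence $a=0$. ∎

## 5. Proof of Theorem 2

Take $S=C(X)$.

**Proposition 5.** *Let $K=\prod_\alpha K(R,n_\alpha)$, where $n_\alpha\ge1$ and each value occurs finitely often. Then $C(K)$ is acyclic, and the natural map $\operatorname{Map}(X,K)\to M(C(K))$ is an equivalence.*

*Proof.* Let $W$ be the free $\mathcal E_\infty$-$k$-algebra on classes $x_\alpha$ of degrees $n_\alpha$. Let $q:W\to C(K)$ send them to the fundamental classes. By freeness,
$$Z:=M(W)\simeq\operatorname{Map}\Big(X,\prod_\alpha K(k,n_\alpha)\Big),$$
naturally in $X$. The composite $\operatorname{Map}(X,K)\to M(C(K))\to Z$ is induced by the inclusion of coefficients $R\subset k$.

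If $R=\mathbb Q$, both $H^*W$ and $H^*(K;\mathbb Q)$ are free graded-commutative on the given classes. So $q$ is an equivalence, and both claims follow.

Now let $R=\mathbb F_p$. Then $H^*W=k\otimes L$ and, by finite type, $H^*(K;k)=k\otimes H^*(K;\mathbb F_p)$. Define $\varphi:W\to W$ as in §4.

*A projective resolution of $C(K)$.* Form the two-sided bar construction
$$Q_s=W\otimes W^{\otimes s}\otimes k$$
for the pushout of $W\xleftarrow{\varphi}W\to k$, where the second map sends each $x_\alpha$ to $0$. Its terms are coproducts of free algebras, so they are free. Since $q\varphi(x_\alpha)=0$ and $W$ is free, $q$ extends over the pushout. This gives an augmentation $Q_\bullet\to C(K)$.

The complex $H^*Q_\bullet$ computes $k\otimes\operatorname{Tor}^L(L,\mathbb F_p)$, where $L$ acts on itself through $\varphi$. By Lemma 4 this module is free on a basis of $J$. So the homology is $k\otimes J$, concentrated in simplicial degree $0$, and $q$ maps it isomorphically onto $H^*(K;k)$.

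Thus $Q_\bullet\to C(K)$ is a projective resolution. In particular $C(K)$ is the pushout, and $M(C(K))$ is the fibre of $\varphi^*:Z\to Z$ over $0$.

*The map $\varphi^*$.* For $\lambda\in k$ and $u\in H^*(X;\mathbb F_p)$, fact (a) gives $P^0(\lambda u)=\lambda^pu$. So for a finite complex $X$, the operation $P^0$ on $H^*(X;k)$ is induced by the Frobenius of the coefficients. The same holds for every $X$, because cohomology classes with field coefficients are detected on finite subcomplexes.

By the Yoneda lemma, $\varphi^*$ is therefore induced by the map $\lambda\mapsto\lambda-\lambda^p$ in the Artin–Schreier sequence
$$0\to\mathbb F_p\to k\to k\to0.$$
This sequence splits as a sequence of $\mathbb F_p$-vector spaces. Hence $\varphi^*$ is surjective on $\pi_t$ for all $t\ge0$ and all base points, and its kernel is $\pi_t\operatorname{Map}(X,K)$. The long exact sequence of the fibre now shows that $\operatorname{Map}(X,K)\to M(C(K))$ is an equivalence.

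*Acyclicity.* We have $M(Q_s)=Z\times Z^s$, and each codegeneracy deletes one of the last $s$ coordinates. The set $\pi^0\pi_0M(Q_\bullet)$ consists of the $f\in\pi_0Z$ with $\varphi^*f=0$. For such $f$ and $t\ge1$, the normalized complex of $\pi_t(M(Q_\bullet),f)$ is
$$\pi_t(Z,f)\xrightarrow{\ \pm\varphi^*\ }\pi_t(Z,0)\to0\to\cdots.$$
The first map is surjective, so there is no cohomology in positive degrees. ∎

*Proof of Theorem 2.* Recall from [BK, I.2] that $RY$ is the subspace of the free simplicial $R$-module $R[Y]$ consisting of the sums whose coefficients add to $1$. A base point identifies $RY$ with a simplicial $R$-module whose homotopy groups are $\widetilde H_*(Y;R)$.

So $RY$ is equivalent to a product of the kind in Proposition 5. Such a product is again connected and of finite $R$-type. By induction, Proposition 5 applies to every $R^{s+1}Y$.

The inclusion $RY\subset R[Y]$ extends linearly to a map $R[RY]\to R[Y]$. This gives a natural retraction of the map $H_*(Y;R)\to H_*(RY;R)$. Applied to the spaces $R^sY$, these retractions $h$ satisfy
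$$hd^0=1,\qquad hd^i=d^{i-1}h\quad(i>0).$$
They therefore contract the augmented complex $H_*(Y;R)\to H_*(R^{\bullet+1}Y;R)$. Applying $\operatorname{Hom}_R(-,k)$ shows that
$$A_\bullet=C(R^{\bullet+1}Y)\longrightarrow C(Y)$$
is a resolution.

By Proposition 5 its terms are acyclic, and the cochain functor gives a levelwise equivalence
$$\operatorname{Map}(X,R^{\bullet+1}Y)\xrightarrow{\ \simeq\ }M(A_\bullet).$$
This map and the maps (1) are natural in $X$ and $Y$. Theorem 1 completes the proof. ∎
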